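\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\inte}{int}

\title[Quantitative BBL inequalities by symmetrization]{Quantitative Borell-Brascamp-Lieb inequalities for power concave functions: a short proof by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ghilli-Salani stability theorem for the Borell-Brascamp-Lieb inequality, for every $p>0$ and with the original constants, by applying the classical inequality to the symmetrized functions. An example shows that the exponent in the theorem is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq1$ and $\lambda\in(0,1)$. For $i=0,1$, let $u_i:\rn\to[0,\infty)$ be bounded and measurable, with compact support $\Omega_i$ and integral $I_i>0$, and put $\Omega_\lambda=(1-\lambda)\Omega_0+\lambda\Omega_1$. For $a,b>0$ and $0<p<\infty$ let
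$$
\M_p(a,b;\lambda)=\big((1-\lambda)a^p+\lambda b^p\big)^{1/p},\qquad \M_\infty(a,b;\lambda)=\max\{a,b\}.
$$
These means are set equal to $0$ if $ab=0$, and the weight is omitted when it is $\lambda$. For $p=\infty$ we read $1/p=0$, $p/(p+1)=1$ and $p/(np+1)=1/n$. With $|\cdot|$ denoting Lebesgue measure, we abbreviate
$$
J=\M_{\frac{p}{np+1}}(I_0,I_1),\qquad V=\M_{\frac1n}(|\Omega_0|,|\Omega_1|).
$$
For positive exponents, the Borell-Brascamp-Lieb (BBL) inequality is the following statement.

\begin{thm}[BBL inequality]\label{bbl}
Let $0<p\leq\infty$ and let $h:\rn\to[0,\infty]$ be an integrable function such that
\begin{equation}\label{hyp}
h((1-\lambda)x_0+\lambda x_1)\geq\M_p(u_0(x_0),u_1(x_1))\qquad(x_0\in\Omega_0,\ x_1\in\Omega_1).
\end{equation}
Then $\int_{\Omega_\lambda}h\,dx\geq J$.
\end{thm}

It is named after \cite{BO,BL}, and for $p>0$ it goes back to Henstock and Macbeath \cite{HM} and to Dinghas; see the survey \cite{gardner}.

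Ghilli and Salani \cite{GS} proved that, for $p$-concave $u_0$ and $u_1$, near equality in Theorem \ref{bbl} forces near equality in the Brunn-Minkowski inequality $|\Omega_\lambda|\geq V$. Namely, for $0<\epsilon\leq(2n)^{-(p+1)/p}$,
$$
\int_{\Omega_\lambda}h\,dx\leq J+\epsilon\quad\Longrightarrow\quad
|\Omega_\lambda|\leq V\Big[1+2\big(n+J^{-1}\big)\epsilon^{\frac p{p+1}}\Big].
$$
This is their main result, restated below as Theorem \ref{main}, and our purpose is to give it a simpler proof. Other stability results for the BBL inequality and for its case $p=0$, the Pr\'ekopa-Leindler inequality, control $L^1$ distances between the functions \cite{BB,RS,BFR,FR,FHT,MR} or quantities attached to an optimal transport map \cite{BK}. The only earlier proof of the above estimate that we know of is the original one.

As in \cite{GS}, the estimate yields two quantitative BBL inequalities. Given convex bodies $K$ and $L$, let $K'$ and $L'$ be their homothetic copies of volume $1$ with centroid at the origin. We write $H_0(K,L)$ for the Hausdorff distance between $K'$ and $L'$, and $A(K,L)=\inf_{x\in\rn}|K'\,\Delta\,(x+L')|$ for the relative asymmetry.

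\begin{thm}[\cite{GS}]\label{thmH}
In the setting of Theorem \ref{bbl}, let $u_0$ and $u_1$ be $p$-concave. Then
$$
\int_{\Omega_\lambda}h\,dx\geq J+\min\Big\{(2n)^{-\frac{p+1}p},\ \beta\,H_0(\Omega_0,\Omega_1)^{\frac{(n+1)(p+1)}p}\Big\},
$$
with $\beta>0$ determined by $n,\lambda,p,I_0,I_1$ and by the volumes and diameters of the supports.
\end{thm}

\begin{thm}[\cite{GS}]\label{thmA}
Under the same hypotheses,
$$
\int_{\Omega_\lambda}h\,dx\geq J+\min\Big\{(2n)^{-\frac{p+1}p},\ \delta\,A(\Omega_0,\Omega_1)^{\frac{2(p+1)}p}\Big\},
$$
with $\delta>0$ determined by $n,\lambda,p,I_0,I_1$ and by the volumes of the supports.
\end{thm}

Our proof of Theorem \ref{main} rests on one observation. Schwarz symmetrization preserves \eqref{hyp} and turns the two supports into balls, whose Minkowski combination $B$ has volume exactly $V$. By Theorem \ref{bbl}, the symmetrization of $h$ has integral at least $J$ already on $B$, so it has integral at most $\epsilon$ outside $B$. Consequently
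\begin{equation}\label{idea}
t\,\big(|\{x\in\Omega_\lambda: h(x)\geq t\}|-V\big)\leq\epsilon\qquad\text{for every }t>0.
\end{equation}
By concavity, a low superlevel set of $h$ contains a slightly shrunken copy of $\Omega_\lambda$, and the theorem follows.

\begin{oss}
The argument of \cite{GS} works inside a particular proof of Theorem \ref{bbl}. It couples the levels of $u_0$ and $u_1$ by a transport map, bounds the measure of the set of levels at which the Brunn-Minkowski inequality loses more than a given threshold, and then selects a low level outside that set. Inequality \eqref{idea} holds at all levels and replaces these three steps. The shrinking of $\Omega_\lambda$ and the choice of the shrinking factor are adapted from the last part of the proof in \cite{GS}.

That symmetrization preserves \eqref{hyp} is also known. See Melbourne \cite[\S5.1]{Mel}, and \cite{BFR,FR} for its use in the $L^1$ stability of the Pr\'ekopa-Leindler inequality; we include the few lines of proof. What we add is to keep track of the ball $B$, which gives \eqref{idea}. The excess volume of a Minkowski sum is used in a related spirit by Carlen and Maggi \cite{CM} for the Riesz rearrangement inequality.
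\end{oss}

\begin{oss}
In \S3 of the arXiv version of \cite{GS}, the product inequality for means is applied with the exponents $1/(n+1)$ and $p/(1-p)$. For $p>1$ their sum is negative and the inequality is reversed, so that step, as written, requires $p\leq1$. The proof below treats all $p\in(0,\infty]$ at once.
\end{oss}

Section 2 lists the classical facts we need. The symmetrization step is in \S3, and Theorem \ref{main} is proved in \S4. Theorems \ref{thmH} and \ref{thmA} are deduced in \S5, and \S6 shows that the exponent $p/(p+1)$ cannot be improved.

\section{Notation and preliminaries}

\subsection{Means of positive numbers}
Let $\alpha,\alpha'\in(0,\infty]$ and $1/\gamma=1/\alpha+1/\alpha'$. H\"older's inequality on a two-point probability space says that
\begin{equation}\label{holder}
\M_\alpha(a_0,a_1)\,\M_{\alpha'}(b_0,b_1)\geq\M_\gamma(a_0b_0,a_1b_1).
\end{equation}

\subsection{Schwarz symmetrization}
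For a bounded measurable set $E$, let $E^\star$ be the open ball of measure $|E|$ centered at the origin (empty if $|E|=0$). For an integrable $f\geq0$ with compact support, $f^\star:\rn\to[0,\infty]$ is the radially non-increasing function defined by
$$
\{f^\star>t\}=\{f>t\}^\star\qquad(t\geq0);
$$
see \cite[\S3.3]{LL}. It has the same distribution as $f$, so $\int f^\star=\int f$ and $|\{f^\star\geq t\}|=|\{f\geq t\}|$ for $t>0$.

\subsection{The Brunn-Minkowski inequality}
Bounded convex sets $E_0,E_1$ of positive measure satisfy $|(1-\lambda)E_0+\lambda E_1|\geq\M_{1/n}(|E_0|,|E_1|)$, with equality for balls \cite{gardner}. In terms of symmetrization, this reads
\begin{equation}\label{bm}
(1-\lambda)E_0^\star+\lambda E_1^\star\subseteq\big((1-\lambda)E_0+\lambda E_1\big)^\star.
\end{equation}

\subsection{Power concave functions}
A function $u\geq0$ is $p$-concave if
$$
u((1-\xi)x+\xi z)\geq\M_p(u(x),u(z);\xi)\qquad(x,z\in\rn,\ 0<\xi<1).
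$$
Its superlevel sets are then convex. In particular $\{u>0\}$ is convex, so it contains the interior of its closure, which is the support $\Omega$ of $u$. Since $p>0$, dropping the contribution of $u(x)$ to the mean gives
\begin{equation}\label{cone}
u((1-\xi)x+\xi z)\geq\xi^{1/p}\,u(z)\qquad(x\in\inte\Omega,\ z\in\Omega,\ 0<\xi<1).
\end{equation}

\section{A symmetrized form of Theorem \ref{bbl}}

Only the values of $h$ on $\Omega_\lambda$ enter our statements, so from now on we take $h=0$ outside $\Omega_\lambda$.

\begin{prop}\label{ball}
In the setting of Theorem \ref{bbl}, let $u_0$ and $u_1$ be $p$-concave, and let $B=(1-\lambda)\Omega_0^\star+\lambda\Omega_1^\star$ be the centered ball of volume $V$. Then
$$
\int_Bh^\star\,dx\geq J.
$$
\end{prop}

\begin{proof}
Note that $\{u_i^\star>0\}=\Omega_i^\star$. Take $x_i\in\Omega_i^\star$ and $0<t_i<u_i^\star(x_i)$. The set $E_i=\{u_i>t_i\}$ is convex and $x_i\in E_i^\star$. By \eqref{bm} and \eqref{hyp},
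$$
(1-\lambda)x_0+\lambda x_1\in\big((1-\lambda)E_0+\lambda E_1\big)^\star\subseteq\{h>\M_p(t_0,t_1)\}^\star=\{h^\star>\M_p(t_0,t_1)\}.
$$
Letting $t_i\uparrow u_i^\star(x_i)$, we obtain
\begin{equation}\label{hypstar}
h^\star((1-\lambda)x_0+\lambda x_1)\geq\M_p(u_0^\star(x_0),u_1^\star(x_1)).
\end{equation}
For all other pairs $x_0,x_1$ the right-hand side vanishes. Now apply Theorem \ref{bbl} to $u_0^\star,u_1^\star,h^\star$. The first two have integrals $I_0,I_1$, and the Minkowski combination of their supports is $\overline B$.
\end{proof}

\begin{oss}
Only the radial case of Theorem \ref{bbl} was used. A reader who prefers not to quote it can finish with the classical one-dimensional argument (see \cite{HM,gardner}), as follows. For $s\in[0,1]$ let $r_i(s)$ be the radius of the centered ball in $\Omega_i^\star$ on which $u_i^\star$ has integral $sI_i$; it is continuous and strictly increasing in $s$. Put $r=(1-\lambda)r_0+\lambda r_1$ and $G(s)=\int_{|x|<r(s)}h^\star\,dx$. Identify radial functions with their monotone profiles, and let $\omega_n$ be the volume of the unit ball. For all but countably many $s$ we have $n\omega_nu_i^\star(r_i)r_i^{n-1}r_i'=I_i$ and, by \eqref{hypstar} and \eqref{holder},
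\begin{align*}
G'&=n\omega_n\,h^\star(r)\,r^{n-1}r'\\
&\geq n\omega_n\,\M_p\big(u_0^\star(r_0),u_1^\star(r_1)\big)\,\M_{\frac1{n-1}}(r_0^{n-1},r_1^{n-1})\,\M_1(r_0',r_1')\geq J
\end{align*}
(the middle mean is $1$ if $n=1$). As $G$ is non-decreasing, $\int_Bh^\star=G(1)\geq\int_0^1G'\geq J$.
\end{oss}

\section{The main result}

\begin{thm}[{\cite[Theorem 4.1]{GS}}]\label{main}
Let $0<p\leq\infty$, let $u_0$ and $u_1$ be $p$-concave, and let $h\geq0$ be integrable and satisfy \eqref{hyp}. If $0<\epsilon\leq(2n)^{-(p+1)/p}$ and
$$
\int_{\Omega_\lambda}h\,dx\leq J+\epsilon,
$$
then
\begin{equation}\label{concl}
|\Omega_\lambda|\leq V\Big[1+\eta\,\epsilon^{\frac p{p+1}}\Big],\qquad\text{where }\ \eta=2\big(n+J^{-1}\big).
\end{equation}
\end{thm}

\begin{proof}
Put $\xi=\epsilon^{p/(p+1)}\leq1/(2n)$. Choose a point $z_i\in\Omega_i$ at which $u_i$ is at least its average $I_i/|\Omega_i|$. By \eqref{cone},
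$$
u_i\geq\xi^{1/p}\,\frac{I_i}{|\Omega_i|}\qquad\text{on }(1-\xi)\inte\Omega_i+\xi z_i,\quad i=0,1.
$$
The Minkowski combination of these two sets is a translate of $(1-\xi)\inte\Omega_\lambda$. On it, \eqref{hyp} and \eqref{holder} give
$$
h\geq\xi^{1/p}\,\M_p\Big(\frac{I_0}{|\Omega_0|},\frac{I_1}{|\Omega_1|}\Big)\geq\xi^{1/p}\,\frac JV.
$$
Hence $h^\star\geq\xi^{1/p}J/V$ on a set of measure at least $(1-\xi)^n|\Omega_\lambda|\geq(1-n\xi)|\Omega_\lambda|$. The part of this set inside $B$ has measure at most $V$, so Proposition \ref{ball} yields
$$
\xi^{1+1/p}=\epsilon\geq\int_{\rn}h^\star\,dx-J\geq\int_{\rn\setminus B}h^\star\,dx\geq\xi^{1/p}\,\frac JV\,\big((1-n\xi)|\Omega_\lambda|-V\big).
$$
Solving for $|\Omega_\lambda|$ and using $n\xi\leq1/2$, we conclude that
\[
\frac{|\Omega_\lambda|}V\leq\frac{1+\xi/J}{1-n\xi}=1+\frac{(n+J^{-1})\,\xi}{1-n\xi}\leq1+\eta\,\xi.\qedhere
\]
\end{proof}

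\section{Proofs of Theorem \ref{thmH} and Theorem \ref{thmA}}

This deduction is the one in \cite{GS}, and it is the only place where stability results for the Brunn-Minkowski inequality are used. For $n=1$ both $H_0$ and $A$ vanish and Theorem \ref{bbl} suffices, so let $n\geq2$. By Groemer \cite{groemer} and by Figalli, Maggi and Pratelli \cite{FMP}, respectively, any two convex bodies $\Omega_0,\Omega_1$ satisfy
$$
|\Omega_\lambda|\geq V\big(1+c_1H_0(\Omega_0,\Omega_1)^{n+1}\big),\qquad
|\Omega_\lambda|\geq V\big(1+c_2A(\Omega_0,\Omega_1)^2\big).
$$
Here $c_2>0$ depends only on $n$, $\lambda$ and the two volumes, and $c_1>0$ depends only on these and on the two diameters.

Let $\epsilon_0=\int_{\Omega_\lambda}h\,dx-J\geq0$. If $\epsilon_0\geq(2n)^{-(p+1)/p}$, both theorems hold. Otherwise, letting $\epsilon\downarrow\epsilon_0$ in Theorem \ref{main} gives
$$
\max\big\{c_1H_0(\Omega_0,\Omega_1)^{n+1},\ c_2A(\Omega_0,\Omega_1)^2\big\}\leq\eta\,\epsilon_0^{\frac p{p+1}}.
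$$
This proves the two theorems with $\beta=(c_1/\eta)^{(p+1)/p}$ and $\delta=(c_2/\eta)^{(p+1)/p}$. Since $\eta$ is unchanged, these are the constants obtained in \cite{GS}.\qed

\section{An example}

We show that, for $n\geq2$ and $0<p<\infty$, no larger power of $\epsilon$ can appear in \eqref{concl}, even if $\eta$ is replaced by any locally bounded function of $J,V>0$ (depending on $n$, $p$ and $\lambda$).

Let $D$ be the closed unit disc in $\mathbb R^2$ and let $P$ be a regular $N$-gon circumscribed about it. Write the area of $P$ as $\pi+a$ and its circumradius as $R$. Its perimeter is $2(\pi+a)$, and as $N\to\infty$
$$
a=N\tan\frac\pi N-\pi\sim\frac{\pi^3}{3N^2},\qquad R-1=\frac1{\cos(\pi/N)}-1\sim\frac{\pi^2}{2N^2}.
$$
In particular $R-1\leq a$ for large $N$. Set
$$
\Omega_0=D\times[0,1]^{n-2},\qquad\Omega_1=P\times[0,1]^{n-2},
$$
so that $\Omega_0\subseteq\Omega_\lambda\subseteq\Omega_1$. On $\Omega_1$ define $g(x)=(R-|x'|)^{1/p}$, where $x'\in\mathbb R^2$ consists of the first two coordinates of $x$. Let $u_0$, $u_1$ and $h$ equal $g$ on $\Omega_0$, $\Omega_1$ and $\Omega_\lambda$ respectively, and $0$ elsewhere. As $g^p$ is concave, $u_0$ and $u_1$ are $p$-concave and \eqref{hyp} holds. Since $J\geq I_0$, for large $N$ we have
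$$
\int_{\Omega_\lambda}h\,dx-J\leq\int_{\Omega_1\setminus\Omega_0}g\,dx\leq a\,(R-1)^{1/p}\leq a^{\frac{p+1}p}=:\epsilon.
$$
On the other hand, Steiner's formula in the plane gives
$$
|\Omega_\lambda|=\lambda^2(\pi+a)+2\lambda(1-\lambda)(\pi+a)+(1-\lambda)^2\pi=\pi+(2\lambda-\lambda^2)a,
$$
while $V\leq\M_1(\pi,\pi+a)=\pi+\lambda a$. Therefore
$$
|\Omega_\lambda|-V\geq\lambda(1-\lambda)\,a=\lambda(1-\lambda)\,\epsilon^{\frac p{p+1}}.
$$
As $N\to\infty$ we have $\epsilon\to0$, $V\to\pi$ and $J\to\int_D(1-|x'|)^{1/p}\,dx'>0$, which proves the claim.

\end{document}
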